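\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\glie}{\mathfrak{g}}
\newcommand{\clie}{\mathfrak{c}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SP}{\operatorname{Sp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\tensor}{\otimes}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{remark}
\newtheorem{example}[prop]{Example}
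\newtheorem{question}[prop]{Question}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title[Varieties of commuting nilpotent elements]{On the dimension of varieties of commuting nilpotent elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stratify the commuting pairs $(X,Y)$ of nilpotent $n\times n$ matrices in characteristic $p\ge0$ by the Jordan type of $X+tY$, with $t$ an indeterminate. If this type has $m_i$ blocks of size $i$, and if $p=0$ or all blocks are smaller than $p$, we show that the stratum has dimension $n^2-\sum m_i^2-\sum m_im_{i+1}$. We use this to estimate, for all $n$ and $p>0$, the Krull dimension of the cohomology of the second Frobenius kernel of $\GL_n$. Its difference from $n^2$ is determined up to a factor $1+O(1/p)$ and a bounded additive term, and is asymptotic to $6n^2/p^3$ when $p$ and $n/p^3$ are large. There is a similar result for the other classical groups. A further dimension count shows that three commuting $n\times n$ matrices have a centralizer of dimension at least $n$, and that each tangent space of the Hilbert scheme of $n$ points of $\Aff^3$ has dimension at least $3n$.
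\end{abstract}

\maketitle

Let $G$ be a connected reductive group with Lie algebra $\glie$, over an algebraically closed field $k$ of characteristic $p\ge0$. When $p>0$, put
\[
\V(G)=\{(X,Y)\in\glie\times\glie \mid [X,Y]=0,\ X^{[p]}=Y^{[p]}=0\}.
\]
If $p$ is at least the Coxeter number, this is the variety of all commuting nilpotent pairs, whose dimension is that of the derived group of $G$ \cite{baranovsky,basili,premet}. For a fixed $p$, that covers only finitely many simple groups. This paper is about the others.

\begin{question}\label{question}
What is the dimension of $\V(G)$ when $p$ is smaller than the Coxeter number?
\end{question}

The first two sections collect some elementary facts about cones, partitions and centralizers. In the third I take $G=\GL_n$. For a partition $\lambda$ having $m_i$ parts equal to $i$, set
\begin{equation}\label{eq:q}
q(\lambda)=\sum_i m_i^2+\sum_i m_im_{i+1},
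\end{equation}
and let $\delta_d(n)$ be the least value of $q$ on the partitions of $n$ with no part larger than $d$. Theorem \ref{theorem:strata} says that the pairs for which $X+tY$ has partition $\lambda$ over $k(t)$ form a variety of dimension $n^2-q(\lambda)$, provided that $p=0$ or all parts are smaller than $p$. The main result, Theorem \ref{theorem:main}, is that
\begin{equation}\label{eq:sandwich}
\delta_{p+3}(n)\ \le\ n^2-\dim\V(\GL_n)\ \le\ \delta_p(n)
\end{equation}
for every $n$ and every prime $p$. The outer terms agree up to a factor $1+O(1/p)$ and a bounded additive term, uniformly in $n$. So the answer to Question \ref{question} is asymptotically sharp. It is not exact: I expect equality on the right, but have not proved it. The fourth section treats symplectic and orthogonal groups, and the last applies a dimension count for nilpotent pairs to commuting triples.

Here are two reasons for asking Question \ref{question}. By the work of Suslin, Friedlander and Bendel \cite{sfb}, for a classical group $G$ the dimension of $\V(G)$ is the Krull dimension of the cohomology ring of the second Frobenius kernel of $G$. Also, $\V(\GL_n)$ is the variety of $n$-dimensional representations of $\Z/p\times\Z/p$, and the partition of $X+tY$ is the generic Jordan type of \cite{fps}. When $p^2\mid n$, the free modules give a component of dimension $n^2-n^2/p^2$. We shall see that for large $p$ and $n\gg p^3$ the biggest components have dimension about $n^2-6n^2/p^3$, and that their generic modules are far from free: the Jordan blocks of size at most $\alpha p$ fill a proportion $\alpha^3$ of the module.

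Levy \cite{levy} described $\V(\GL_n)$ for $p=2$, and showed by an example that it need not be equidimensional for larger $p$. Longer tuples are studied in \cite{lns}. I know of no earlier determination of even the order of magnitude of $n^2-\dim\V(\GL_n)$. For other work on Jordan types of commuting pairs, see the survey \cite{kosir}.

The starting point is McNinch's theorem \cite{mcninch} that $Y$ is tangent to the unipotent radical of the centralizer of $X+tY$ when $p=0$ or all blocks are smaller than $p$; see also \cite{panyushev}. He suggested using it to study commuting nilpotent pairs, and it accounts for the first sum in \eqref{eq:q}. The second sum comes from the next order in $t$, where one meets Lusztig's nilpotent variety \cite{lusztig}. Blocks of size $p$ need a separate argument.

\section{Cones and partitions}

By a cone I mean a non-empty closed subset of a vector space which is stable under scalars.

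\begin{lem}\label{lem:cone}
If $P$ is a cone in $E$ and $N\subset E$ is a linear subspace, then $\codim_EP\ge\codim_N(P\cap N)$.
\end{lem}

\begin{proof}
Each component of $P$ contains $0$, so it meets $N$. Imposing $\codim_EN$ equations lowers its dimension by at most that number.
\end{proof}

Write $b_d=\binom{d+2}{3}=d^2+(d-2)^2+(d-4)^2+\cdots$.

\begin{lem}\label{lem:delta}
Let $n,d\ge1$.
\begin{enumerate}
\item $\delta_d(n)$ is a non-decreasing function of $n$.
\item $n^2/b_d\le\delta_d(n)\le\lceil n/b_d\rceil^2\,b_d$.
\item There is an absolute constant $C$ such that
\[
\delta_d(n)\le\delta_{d+3}(n)+C\bigl(1+\delta_{d+3}(n)/d\bigr).
\]
\end{enumerate}
\end{lem}

\begin{proof}
For (1), subtract $1$ from a smallest part $i$ of $\lambda$. If $i=1$, then $q$ decreases. Otherwise $q$ changes by $1-m_i-m_{i+1}\le0$.

For (2), view $q$ as a quadratic form in $m=(m_1,\dots,m_d)$. With $m_0=m_{d+1}=0$ we have
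\begin{equation}\label{eq:squares}
q(m)=\tfrac12\sum_{j=0}^d(m_j+m_{j+1})^2,
\end{equation}
so $q$ is positive definite. Let $w_i=i$ if $i\equiv d\pmod2$, and $w_i=0$ otherwise. Then $q(w)=b_d$, and $2w_i+w_{i-1}+w_{i+1}=2i$ for $1\le i\le d$. Hence the inner product of $w$ and $m$ for the form $q$ is $\sum im_i=n$, and the Cauchy--Schwarz inequality gives the lower bound. For the upper bound use (1) and the multiplicities $\lceil n/b_d\rceil w$.

For (3), let $\lambda$ attain $\delta_{d+3}(n)$, and let $s$ be its number of parts. Then $s^2\le(d+3)q(\lambda)$. Subtract $3$ from every part and discard those which are no longer positive. This does not increase $q$, and it lowers the size by at most $3s$. Let $m'_i$ be the new multiplicities. There is an $i$ with $d/2<i\le d$ and $2m'_i+m'_{i-1}+m'_{i+1}\le8s/d$. Adjoin $u=\lceil6s/d\rceil$ parts equal to $i$. The size is now at least $n$, and $q$ has grown by at most $8us/d+u^2=O(1+s^2/d^2)$. Now apply (1).
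\end{proof}

\section{Background on centralizers and strata}\label{sec:background}

Let $\dim V=n$, and let $X\in\gl(V)$ be nilpotent with partition $\lambda$. Letting $x$ act as $X$, write
\begin{equation}\label{eq:blocks}
V=\bigoplus_iV_i,\qquad V_i=U_i\tensor k[x]/(x^i),\qquad\dim U_i=m_i.
\end{equation}
The centralizer $\clie(X)\subset\gl(V)$ is $\End_{k[x]}(V)$. Recall that the maps
\begin{equation}\label{eq:basis}
1\mapsto x^a,\qquad\max(0,j-i)\le a<j,
\end{equation}
form a basis of $\Hom_{k[x]}(k[x]/(x^i),k[x]/(x^j))$. Thus $\dim\clie(X)=\sum_{i,j}\min(i,j)m_im_j$.

Give $U_ix^a$ the \emph{weight} $2a-i+1$. The map \eqref{eq:basis} has weight $2a+i-j\ge|i-j|$, so $\clie(X)=\bigoplus_{w\ge0}\clie_w$. We have $\clie_0=\bigoplus\gl(U_i)$. An element of $\clie_1$ is a family of linear maps
\[
\alpha_j:U_{j+1}\to U_j,\qquad\beta_j:U_j\to U_{j+1},
\]
which act by $ux^a\mapsto\alpha_j(u)x^a$ and $ux^a\mapsto\beta_j(u)x^{a+1}$.

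The next count is well known \cite{baranovsky,premet}.

\begin{lem}\label{lem:crude}
The commuting nilpotent pairs $(X,Y)$ in which $X$ has partition $\lambda$ form a variety of dimension $n^2-\sum m_i$.
\end{lem}

\begin{proof}
The algebra $\clie(X)$ modulo its radical is $\clie_0$, so its nilpotent elements have codimension $\sum m_i$. The orbit of $X$ has dimension $n^2-\dim\clie(X)$.
\end{proof}

Let $\NN(\lambda)$ be the locally closed set of commuting nilpotent pairs $(X,Y)$ for which $X+tY$ has partition $\lambda$ over $k(t)$. If $p>0$, then $(X+tY)^p=X^p+t^pY^p$. So $\V(\GL_n)$ is the union of the $\NN(\lambda)$ for which no part of $\lambda$ exceeds $p$. For nilpotent $X$, define the cone
\[
P(X)=\{Y\in\clie(X)\mid\rank(X+cY)^j\le\rank X^j\text{ for all }c\in k,\ j\ge1\}.
\]
Its codimension is always taken in $\clie(X)$.

\begin{prop}\label{prop:fibre}
If $X$ has partition $\lambda$, then $\dim\NN(\lambda)=n^2-\codim P(X)$.
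\end{prop}

\begin{proof}
The group $\GL_2$ acts on $\NN(\lambda)$ by linear substitutions in the pair. The pairs whose first member has partition $\lambda$ form an open subset which meets every $\GL_2$-orbit, and is therefore dense. This subset maps equivariantly onto the conjugacy class of $X$, with fibre $P(X)$.
\end{proof}

Ranks can only drop under specialization. It follows that for block diagonal matrices
\begin{equation}\label{eq:sum}
Y'\oplus Y''\in P(X'\oplus X'')\iff Y'\in P(X')\text{ and }Y''\in P(X'').
\end{equation}

\section{The main result}

Throughout, $X$ is nilpotent with partition $\lambda$, and $V$ is decomposed as in \eqref{eq:blocks}.

\subsection{A linear subspace of $P(X)$}

The grading used here is one of the good gradings of Elashvili and Kac \cite{ek}.

\begin{prop}\label{prop:lower}
In every characteristic, $\codim P(X)\le q(\lambda)$.
\end{prop}

\begin{proof}
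Put $l_i=-\lfloor(i-1)/2\rfloor$ and $r_i=\lfloor i/2\rfloor$, and give $U_ix^a$ the degree $l_i+a$. Then $X$ has degree $1$, and the $V_i$ occupy the nested intervals
\[
[l_i,r_i]=[0,0],\ [0,1],\ [-1,1],\ [-1,2],\ \dots
\]
The maps \eqref{eq:basis} have distinct degrees, the least being $\max(l_j-l_i,r_j-r_i)\ge0$. This number vanishes if $i=j$, it vanishes for exactly one of $(i,i+1)$ and $(i+1,i)$, and it is positive in all other cases. So $\clie(X)\cap\gl(V)_{\ge1}$ has codimension $q(\lambda)$ in $\clie(X)$.

The graded pieces of $V$ have dimensions $\sum_{j\ge i}m_j$ for $i\ge1$. Hence $\dim\gl(V)_0=\dim\clie(X)$. Under the parabolic subgroup with Lie algebra $\gl(V)_{\ge0}$, the orbit of $X$ therefore has dimension at least $\dim\gl(V)_{\ge1}$, and is dense in $\gl(V)_{\ge1}$. It follows that $\clie(X)\cap\gl(V)_{\ge1}\subset P(X)$.
\end{proof}

\subsection{Blocks of size less than $p$}

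Put $c_j=\binom{j+1}{2}$. The first assertion below is a form of McNinch's theorem.

\begin{lem}\label{lem:relations}
Assume that $p=0$ or that all parts of $\lambda$ are less than $p$. If $Y\in P(X)\cap(\clie_0\oplus\clie_1)$, then $Y\in\clie_1$, and its components satisfy
\begin{equation}\label{eq:preproj}
c_j\alpha_j\beta_j=c_{j-1}\beta_{j-1}\alpha_{j-1}\quad\text{on }U_j,\text{ for all }j.
\end{equation}
\end{lem}

\begin{proof}
Let $0\ne u\in U_j$. The matrix $(X+tY)^j$ over $k[[t]]$ has the same rank as its reduction modulo $t$. By the Smith normal form, $u\in\ker X^j$ lifts to an element $u+tu_1+t^2u_2+\cdots$ of its kernel. The coefficients of $t$ and $t^2$ give
\begin{gather}
X^ju_1+jX^{j-1}Yu=0,\label{eq:first}\\
X^ju_2+jX^{j-1}Yu_1+\tbinom j2X^{j-2}Y^2u=0,\label{eq:second}
\end{gather}
where the last term is absent if $j=1$.

Vectors in $X^jV$ have no component in $V_j$. So the $U_jx^{j-1}$-component of \eqref{eq:first} says that $j$ times the $\clie_0$-part of $Y$ kills $u$. Since $j\ne0$ in $k$, we get $Y\in\clie_1$.

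Now $X^{j-1}Yu=\beta_j(u)x^j$, so \eqref{eq:first} gives $u_1=-j\beta_j(u)+v$ with $X^jv=0$. The vector $v$ has no component in $U_{j+1}x^0$. Hence $X^{j-1}Yv$ has none in $U_jx^{j-1}$. The $U_jx^{j-1}$-component of \eqref{eq:second} is therefore
\[
-j^2\alpha_j\beta_j(u)+\tbinom j2(\alpha_j\beta_j+\beta_{j-1}\alpha_{j-1})(u)=0.
\]
This is \eqref{eq:preproj}.
\end{proof}

Let $\Lambda\subset\clie_1$ be the set of solutions of \eqref{eq:preproj}. After rescaling, it is Lusztig's variety of type $A$ \cite{lusztig}. I recall how its dimension is found.

\begin{lem}\label{lem:lusztig}
Under the hypothesis of Lemma \ref{lem:relations}, $\Lambda$ is a finite union of smooth Lagrangian subvarieties of $\clie_1$ for the symplectic form
\[
\omega\bigl((\alpha,\beta),(\alpha',\beta')\bigr)=\sum_jc_j\tr(\alpha_j\beta'_j-\alpha'_j\beta_j).
\]
In particular, its codimension in $\clie_1$ is $\sum m_jm_{j+1}$.
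\end{lem}

\begin{proof}
If $m_jm_{j+1}\ne0$, then $c_j\ne0$ in $k$. So the pairing $\sum c_j\tr(\alpha_j\beta_j)$ identifies $\clie_1$ with the cotangent bundle of $\bigoplus\Hom(U_{j+1},U_j)$. The group $\prod\GL(U_j)$ has finitely many orbits on the latter space, since they correspond to representations of a quiver of type $A$. The stabilizers are unit groups of algebras, hence smooth. So the tangent space to the orbit of $\alpha$ consists of the families $(g_j\alpha_j-\alpha_jg_{j+1})$ with $g_j\in\gl(U_j)$. Equation \eqref{eq:preproj} says that $\beta$ annihilates this space. Thus $\Lambda$ is the union of the conormal bundles of the orbits.
\end{proof}

\begin{theorem}\label{theorem:strata}
If $p=0$, or if all parts of $\lambda$ are less than $p$, then $\codim P(X)=q(\lambda)$ and
\[
\dim\NN(\lambda)=n^2-q(\lambda).
\]
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:cone} with $N=\clie_0\oplus\clie_1$. Lemmas \ref{lem:relations} and \ref{lem:lusztig} give $\codim P(X)\ge q(\lambda)$. The rest is Propositions \ref{prop:lower} and \ref{prop:fibre}.
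\end{proof}

\begin{rem}
Let $p=0$ or $d<p$. Then $(X+tY)^d=0$ if and only if all monomials of degree $d$ in $X,Y$ vanish. So the variety of $n$-dimensional modules over $k[x,y]/(x,y)^d$ has dimension exactly $n^2-\delta_d(n)$. For cyclic modules, compare Iarrobino's formula for the Hilbert function strata of the punctual Hilbert scheme \cite{iarrobino}.
\end{rem}

\subsection{Blocks of size $p$}

In the rest of this section $p>0$. The next lemma counts matrices by means of stable lattices, as one does for affine Springer fibres.

\begin{lem}\label{lem:jets}
The set of $Y\in\Mat_m(k[x]/(x^p))$ with $Y^p=0$ has codimension at least $m(m+1)/2$.
\end{lem}

\begin{proof}
Lift such a $Y$ to an endomorphism $\tilde Y$ of $L=k[[x]]^m$, and put $S=x^{-1}\tilde Y$. Then $S^pL\subset L$. So the lattice
\[
L^+=L+SL+\dots+S^{p-1}L
\]
is $S$-stable, and $L\subset L^+\subset x^{1-p}L$. Choose a basis $e_1,\dots,e_m$ of $L$ and integers $0\le\mu_a\le p-1$ such that the $x^{-\mu_a}e_a$ are a basis of $L^+$. Since $\tilde YL^+\subset xL^+$, the matrix $Y$ is conjugate under $H=\GL_m(k[x]/(x^p))$ to an element of
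\[
E_\mu=\{Z\mid x^{1+\mu_b-\mu_a}\text{ divides }Z_{ab}\text{ whenever }\mu_b\ge\mu_a\}.
\]
The exponents here are at most $p$, so $E_\mu$ has codimension $\sum_{\mu_b\ge\mu_a}(1+\mu_b-\mu_a)$.

The space $E_\mu$ is normalized by the subgroup of those $g\in H$ for which $x^{\mu_b-\mu_a}$ divides $g_{ab}$ whenever $\mu_b\ge\mu_a$. That subgroup has codimension $\sum_{\mu_b\ge\mu_a}(\mu_b-\mu_a)$ in $H$. So the union of the conjugates of $E_\mu$ has codimension at least
\[
\#\{(a,b)\mid\mu_b\ge\mu_a\}\ge m(m+1)/2.
\]
There are only finitely many choices for $\mu$.
\end{proof}

\begin{prop}\label{prop:upper}
Suppose that no part of $\lambda$ exceeds $p$, and let $\lambda^-$ consist of the parts less than $p$. Then
\[
\codim P(X)\ge q(\lambda^-)+m_p(m_p+1)/2.
\]
\end{prop}

\begin{proof}
Write $X=X'\oplus X''$, where $X''$ is the restriction to $V_p$. By Lemma \ref{lem:cone} with $N=\clie(X')\oplus\clie(X'')$, and by \eqref{eq:sum},
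\[
\codim P(X)\ge\codim P(X')+\codim P(X'').
\]
Theorem \ref{theorem:strata} evaluates the first term. Every $Y\in P(X'')$ satisfies $Y^p=0$, so Lemma \ref{lem:jets} bounds the second.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{theorem:main}
Let $p>0$, and write $\dim\V(\GL_n)=n^2-c$.
\begin{enumerate}
\item For all $n$ and $p$ we have $\delta_{p+3}(n)\le c\le\delta_p(n)$. In particular, for an absolute constant $C$,
\[
0\le\delta_p(n)-c\le C\bigl(1+\delta_p(n)/p\bigr).
\]
\item For all $n$ and $p$ we have
\[
\frac{n^2}{b_{p-1}+2p^2}\le c\le\lceil n/b_p\rceil^2\,b_p.
\]
\item Let $p\to\infty$ and $n/p^3\to\infty$. Then $c\sim6n^2/p^3$. Moreover, let $\lambda$ be the partition of $X+tY$ at a general point of any component of maximal dimension. Then for each fixed $0<\alpha<1$,
\[
\frac1n\sum_{i\le\alpha p}im_i\longrightarrow\alpha^3.
\]
\end{enumerate}
\end{theorem}

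An example shows why the gap in (1) cannot be closed one stratum at a time: Theorem \ref{theorem:strata} is false when blocks of size $p$ are allowed.

\begin{example}
Let $p\ge7$ and $\lambda=(p,p,p)$, so that $q(\lambda)=9$. Here $P(X)$ is the set of all $Y\in\Mat_3(k[x]/(x^p))$ with $Y^p=0$.

Consider the $Y$ whose characteristic polynomial $y^3+e_1y^2+e_2y+e_3$ has $x^{i+1}\mid e_i$ for $i=1,2,3$. This amounts to $9$ equations. By the Cayley--Hamilton theorem, $Y^p$ is a combination of $1,Y,Y^2$ whose coefficients are polynomials in the $e_i$ of weight at least $p-2$, where $e_i$ has weight $i$. These coefficients vanish to order at least $4(p-2)/3>p-1$ in $x$. Thus $Y^p=0$.

The translates $Y+ax$, for $a\in k$, also lie in $P(X)$, and the trace determines $a$. Hence $\codim P(X)\le8$.
\end{example}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
By Proposition \ref{prop:fibre}, $c$ is the least value of $\codim P(X)$ for $X^p=0$. So $c\le\delta_p(n)$ by Proposition \ref{prop:lower}. Let $\lambda$ be a partition attaining the minimum. Proposition \ref{prop:upper} gives
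\begin{equation}\label{eq:key}
c\ge q(\lambda^-)+m_p(m_p+1)/2.
\end{equation}

Replace the parts equal to $p$ by $\lceil m_p/2\rceil$ parts $p+1$ and $\lfloor m_p/2\rfloor$ parts $p+3$. The new partition has size at least $n$, and $q$ takes on it the value
\[
q(\lambda^-)+\lceil m_p/2\rceil^2+\lfloor m_p/2\rfloor^2\le c.
\]
Parts (1) and (3) of Lemma \ref{lem:delta} now yield (1).

The upper bound in (2) comes from Lemma \ref{lem:delta}(2). For the lower bound put $n^-=n-pm_p$. The same lemma, \eqref{eq:key} and the Cauchy--Schwarz inequality give
\[
c\ge\frac{(n^-)^2}{b_{p-1}}+\frac{(pm_p)^2}{2p^2}\ge\frac{n^2}{b_{p-1}+2p^2}.
\]

The first assertion of (3) follows from (2). The partition $\lambda$ in (3) attains the minimum, so \eqref{eq:key} shows that $pm_p=o(n)$. Let $m_i^-$ be the multiplicities of $\lambda^-$, and put $s_j=m_j^-+m^-_{j+1}$ for $0\le j<p$. By \eqref{eq:squares} and \eqref{eq:key},
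\[
\sum s_j^2\le(12+o(1))\frac{n^2}{p^3},\qquad\sum(j+\tfrac12)s_j=2n^-=(2+o(1))n.
\]
Since $\sum(j+\frac12)^2\sim p^3/3$, expanding the square gives
\[
\sum_j\Bigl(s_j-\frac{6n}{p^3}\bigl(j+\tfrac12\bigr)\Bigr)^2=o(n^2/p^3).
\]
Put $T_e=\sum_{j<e}(j+\frac12)s_j$. By the Cauchy--Schwarz inequality again, $T_e=(2\alpha^3+o(1))n$ whenever $e\sim\alpha p$. Finally $T_e\le2\sum_{i\le e}im_i^-\le T_{e+1}$, and (3) follows.
\end{proof}

\section{Other classical groups}

Let $p$ be odd, and let $G$ be $\SP(V)$ or $\SO(V)$, with $\dim V=n$. Then $\glie$ is the fixed space of the involution $\sigma(A)=-A^*$ of $\gl(V)$, where $A^*$ is the adjoint of $A$.

I use the following standard facts \cite[\S\S1--3]{jantzen}. Centralizers of nilpotent elements are smooth, and the nilpotent elements of $\glie$ with a given partition form a single orbit of the full isometry group. For nilpotent $X\in\glie$, the sum \eqref{eq:blocks} may be taken orthogonal, with the form on $V_i$ given by
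\[
(ux^a,vx^b)=(-1)^a\delta_{a+b,i-1}\langle u,v\rangle_i.
\]
Here $\langle\ ,\ \rangle_i$ is a non-degenerate form on $U_i$. It has the symmetry of the form on $V$ when $i$ is odd, and the opposite symmetry when $i$ is even.

\begin{theorem}\label{theorem:classical}
For fixed odd $p$,
\[
\frac{n^2}{2(b_{p-1}+4p^2)}-n\ \le\ \dim G-\dim\V(G)\ \le\ \frac{n^2}{2b_p}+O(n).
\]
Both coefficients of $n^2$ are asymptotic to $3/p^3$ as $p\to\infty$.
\end{theorem}

\begin{proof}
As in Proposition \ref{prop:fibre}, $\dim G-\dim\V(G)$ is the least codimension of $P(X)\cap\glie$ in $\clie(X)^\sigma$, for $X\in\glie$ with $X^p=0$.

For the upper bound, take $m_i=2\lfloor in/(2b_p)\rfloor$ for odd $3\le i\le p$, and complete to a partition of $n$ with parts $1$. This is the partition of some $X\in\glie$. All parts are odd, so the degree in Proposition \ref{prop:lower} is half the weight, and $P(X)$ contains $\bigoplus_{w>0}\clie_w$. The codimension in question is thus at most
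\[
\dim\clie_0^\sigma=\sum m_i(m_i\pm1)/2=n^2/(2b_p)+O(n).
\]

For the lower bound, write $X=X'\oplus X''$ as in Proposition \ref{prop:upper}. As there, the contributions of the two summands may be added.

First consider $X'$. Define $f$ on $V_i$ by $f(ux^a)=a(i-a)ux^{a-1}$. Then $\sigma(f)=f$. Since $\sum_aa(i-a)=\binom{i+1}3$ and $\binom{j+2}3-\binom{j+1}3=c_j$, the form of Lemma \ref{lem:lusztig} is
\[
\omega(Y,Y')=-\tr(f[Y,Y']).
\]
So $\omega$ is $\sigma$-invariant, and as $p\ne2$ it is non-degenerate on $\clie_1^\sigma$. The involution exchanges the space of the $\alpha_j$ with that of the $\beta_j$, so $\dim\clie_1^\sigma=\frac12\dim\clie_1$. Each component of $\Lambda\cap\clie_1^\sigma$ lies generically in a smooth Lagrangian subvariety of $\clie_1$. It is therefore isotropic, and has dimension at most $\frac12\dim\clie_1^\sigma$. By Lemmas \ref{lem:cone} and \ref{lem:relations}, $X'$ contributes at least $\frac12\bigl(q(\lambda^-)-\sum m_i\bigr)$.

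Now consider $X''$. Choose dual isotropic subspaces of $U_p$ of dimension $h=\lfloor m_p/2\rfloor$. They give an embedding of $\gl_h(k[x]/(x^p))$ in $\clie(X'')^\sigma$. By Lemmas \ref{lem:cone} and \ref{lem:jets}, $X''$ contributes at least $h(h+1)/2\ge(m_p^2-1)/8$.

The total is at least $\frac12\bigl(q(\lambda^-)+m_p^2/4\bigr)-n$. Conclude by the Cauchy--Schwarz inequality, as for Theorem \ref{theorem:main}(2).
\end{proof}

\section{Commuting triples}

The characteristic is again arbitrary. Two commuting $n\times n$ matrices have a centralizer of dimension at least $n$, because they are a limit of simultaneously diagonalizable pairs \cite{mt}. For large $n$, not every commuting triple is such a limit \cite{guralnick}. Nevertheless Lemma \ref{lem:crude} leads to the same bound for triples. I let one of the three matrices act through the base ring, a device used in \cite{wadsworth} for pairs and in \cite{ss} for triples in which one matrix has Jordan blocks of equal size.

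\subsection{A universal presentation}

Let $O$ be a discrete valuation ring containing $k$, with uniformizer $\pi$ and fraction field $F$. Put $S=O[x,y]$, and write $\ell$ for length over $O$. For an $S$-module $M$ with $\ell(M)<\infty$, put $M^\vee=\Hom_O(M,F/O)$.

Write $M=O^r/DO^r$, and lift $x$ and $y$ to matrices $X,Y\in\Mat_r(O)$. There are unique $X',Y',W\in\Mat_r(O)$ with
\begin{equation}\label{eq:pres}
XD=DX',\quad YD=DY',\quad[X,Y]=DW,\quad[X',Y']=WD.
\end{equation}
Now let $X,Y,D$ be generic $r\times r$ matrices, and put $\Delta=\det D$. Let $R$ be the subalgebra of $k[X,Y,D,\Delta^{-1}]$ generated by the entries of the six matrices related by \eqref{eq:pres}. It is a domain of dimension $3r^2$. By an \emph{$O$-point} I mean a $k$-homomorphism $R\to O$ which does not kill $\Delta$. Each $O$-point gives an $S$-module $M=\coker D$, and every $M$ as above arises in this way for some $r$.

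Suppose that $O$ has algebraically closed residue field. Call $M$ \emph{plain} if, for each localization $M_{\mathfrak q}$ at a maximal ideal of $S$, either $M_{\mathfrak q}$ or $M_{\mathfrak q}^\vee$ is cyclic over $O[x]$.

\begin{prop}\label{prop:transfer}
Let $\Theta$ be a matrix over $R$, and let $e\ge0$ be an integer. If $\ell(\coker\Theta)\ge e\,\ell(M)$ at every point with plain $M$, over every $O$, then this inequality holds at all points over every $O$.
\end{prop}

\begin{proof}
Let $\Theta$ have $N$ rows. At an $O$-point, $\ell(\coker\Theta)$ is the least valuation of an $N\times N$ minor $\mu$ of $\Theta$, and $\ell(M)$ is the valuation of $\Delta$. So it is enough to show that each $\mu/\Delta^e$ lies in the normalization $\tilde R$ of $R$.

This can be checked at each height one prime $\mathfrak p$ of $\tilde R$. Choose a discrete valuation ring $O$ which dominates $\tilde R_{\mathfrak p}$ and has algebraically closed residue field $\kappa$ \cite[Theorem 29.1]{matsumura}. It suffices to prove that the resulting module $M$ is plain. Since $\tilde R$ is finite over $R$, the entries of the six matrices modulo $\pi$ have transcendence degree $3r^2-1$ over $k$.

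Modulo $\pi$, the pair $(X,Y)$ acts on $\coker D=M/\pi M$, and $(X',Y')$ acts on $\ker D\simeq\ker(\pi|M)$. Both actions are by commuting pairs. They have the same joint eigenvalues with the same multiplicities, because $\pi$ has kernel and cokernel of equal length on each $M_{\mathfrak q}$. Suppose that $M$ is not plain. By Nakayama's lemma, there is then a joint eigenvalue for which neither $X$ nor $X'$ is a single Jordan block on the corresponding generalized eigenspace.

The solutions of \eqref{eq:pres} with these properties form a constructible set defined over $k$. We bound its dimension. The matrices $D$ of corank $c$ depend on $r^2-c^2$ parameters. Fix one, and choose bases with $D=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$. The equation $XD=DX'$ says that
\[
X=\begin{pmatrix}X_{11}&X_{12}\\0&X_{22}\end{pmatrix},\qquad
X'=\begin{pmatrix}X_{11}&0\\X'_{21}&X'_{22}\end{pmatrix}.
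\]
Apart from the lower right blocks, this leaves $r^2-c^2$ parameters, and the same holds for $Y,Y'$. The last two equations in \eqref{eq:pres} determine $W$ except for its lower right block, which has $c^2$ entries.

It remains to count the commuting pairs $(X_{22},Y_{22})$ and $(X'_{22},Y'_{22})$. If there are $h$ joint eigenvalues, they account for $2h$ parameters. Once these and their multiplicities are fixed, Lemma \ref{lem:crude} shows that each pair depends on at most $c^2-h$ parameters. The number drops to $c^2-h-1$ if the first matrix has several Jordan blocks on some generalized joint eigenspace. The dimension of our set is therefore at most
\[
3(r^2-c^2)+c^2+2h+2(c^2-h-1)=3r^2-2.
\]
Such a set has no $\kappa$-point of transcendence degree $3r^2-1$. Hence $M$ is plain.
\end{proof}

\subsection{Centralizers and tangent spaces}

\begin{theorem}\label{theorem:triples}
Let $M$ be an $n$-dimensional module over $k[x,y,z]$. Then
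\[
\dim\End(M)\ge n\qquad\text{and}\qquad\dim\Ext^1(M,M)\ge\dim\End(M)+2n.
\]
Thus the centralizer of three commuting $n\times n$ matrices has dimension at least $n$, and every tangent space of the Hilbert scheme of $n$ points of $\Aff^3$ has dimension at least $3n$.
\end{theorem}

\begin{proof}
We may assume that $z$ acts nilpotently, and view $M$ as a module over $k[z]_{(z)}[x,y]$. I prove both inequalities for lengths over any $O$.

The module $\Ext^i_S(M,M)$ is dual to $\Tor^S_i(M,M^\vee)$. Hence, with $\Omega=\ker(S^r\to M)$,
\begin{align*}
\ell(M\tensor_SM^\vee)&=\ell(\End M),\\
\ell(\Omega\tensor_SM^\vee)&=r\,\ell(M)+\ell(\Ext^1(M,M))-\ell(\End M).
\end{align*}
I claim that both tensor products are cokernels of fixed matrices over $R$. The module $M^\vee$ is the cokernel of the transpose of $D$, with $x,y$ acting by the transposes of $X',Y'$. The module $\Omega$ is generated by the columns of $x-X$, $y-Y$ and $D$, which gives a presentation of $M$. These generators satisfy
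\begin{gather*}
(x-X)D=D(x-X'),\qquad(y-Y)D=D(y-Y'),\\
(x-X)(y-Y)-(y-Y)(x-X)=DW.
\end{gather*}
Every relation $(x-X)a+(y-Y)b+Dc=0$ follows from these. Indeed, the first two allow us to make $c$ constant. The top degree terms of $(a,b)$ then have the form $(yv,-xv)$. Removing them by the third identity, and making $c$ constant again, lowers the degree of $(a,b)$. Eventually $a=b=0$, and then $c=0$. This presents $\Omega$, and proves the claim.

By Proposition \ref{prop:transfer}, with $e=1$ and with $e=r+2$, we may now assume that $M$ is plain. After localizing and perhaps dualizing, $M$ is cyclic over $O[x]$. So $\ell(\End M)=\ell(M)$. Subtracting from $y$ an element of $O[x]$, we may assume that $y$ acts as zero. Then
\[
\Ext^1_S(M,M)\simeq\Ext^1_{O[x]}(M,M)\oplus\End M.
\]
Over the two-dimensional regular ring $O[x]$, the alternating sum of the lengths of the $\Ext^i(M,M)$ vanishes. Moreover
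\[
\Ext^2_{O[x]}(M,M)\simeq\Ext^2_{O[x]}(M,O[x])\tensor_{O[x]}M
\]
has length $\ell(M)$, since $M$ is cyclic. So $\ell(\Ext^1_S(M,M))=3\ell(M)$, as required.

Finally, the tangent space to the Hilbert scheme at an ideal $I$ with quotient $A$ is $\Hom(I,A)\simeq\Ext^1(A,A)$.
\end{proof}

\begin{rem}
Jelisiejew \cite{jelisiejew} asks whether this Hilbert scheme can have a component of dimension less than $3n$. Theorem \ref{theorem:triples} shows that such a component cannot be detected by a small tangent space. It does not settle the question.
\end{rem}

\begin{rem}
In other simple Lie algebras, the centralizer of a commuting triple can have dimension less than the rank. Let $p\ne2$, and let $A$ be a graded Gorenstein quotient of $k[x,y,z]$ with Hilbert function $(1,3,6,3,1)$. Let $\phi$ be the projection to $A_4\simeq k$. The form $(a,b)\mapsto(-1)^{\deg a}\phi(ab)$ is symmetric and non-degenerate, and $x,y,z$ are skew for it. Their centralizer in $\mathfrak{so}_{14}$ is $A_1\oplus A_3$, of dimension $6$.
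\end{rem}

\begin{thebibliography}{McN}

\bibitem[Bar]{baranovsky} V. Baranovsky, \emph{The variety of pairs of commuting nilpotent matrices is irreducible}, Transform. Groups \textbf{6} (2001), 3--8.

\bibitem[Bas]{basili} R. Basili, \emph{On the irreducibility of commuting varieties of nilpotent matrices}, J. Algebra \textbf{268} (2003), 58--80.

\bibitem[EK]{ek} A. G. Elashvili and V. G. Kac, \emph{Classification of good gradings of simple Lie algebras}, Lie groups and invariant theory, Amer. Math. Soc. Transl. Ser. 2, vol. 213, 2005.

\bibitem[FPS]{fps} E. M. Friedlander, J. Pevtsova and A. Suslin, \emph{Generic and maximal Jordan types}, Invent. Math. \textbf{168} (2007), 485--522.

\bibitem[Gur]{guralnick} R. M. Guralnick, \emph{A note on commuting pairs of matrices}, Linear and Multilinear Algebra \textbf{31} (1992), 71--75.

\bibitem[Iar]{iarrobino} A. Iarrobino, \emph{Punctual Hilbert schemes}, Mem. Amer. Math. Soc. \textbf{10} (1977), no. 188.

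\bibitem[Jan]{jantzen} J. C. Jantzen, \emph{Nilpotent orbits in representation theory}, Lie theory, Progr. Math., vol. 228, Birkh\"auser, 2004, 1--211.

\bibitem[Jel]{jelisiejew} J. Jelisiejew, \emph{Open problems in deformations of Artinian algebras, Hilbert schemes and around}, arXiv:2307.08777.

\bibitem[Ko\v s]{kosir} T. Ko\v sir, \emph{Jordan types for pairs of commuting nilpotent matrices: A survey}, arXiv:2606.02026.

\bibitem[Lev]{levy} P. Levy, \emph{Varieties of modules for $\Z/2\Z\times\Z/2\Z$}, J. Algebra \textbf{318} (2007).

\bibitem[LNS]{lns} P. Levy, N. V. Ngo and K. \v Sivic, \emph{Commuting varieties and cohomological complexity theory}, J. Lond. Math. Soc. \textbf{106} (2022).

\bibitem[Lus]{lusztig} G. Lusztig, \emph{Quivers, perverse sheaves, and quantized enveloping algebras}, J. Amer. Math. Soc. \textbf{4} (1991), 365--421.

\bibitem[Mat]{matsumura} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

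\bibitem[McN]{mcninch} G. McNinch, \emph{On the centralizer of the sum of commuting nilpotent elements}, J. Pure Appl. Algebra \textbf{206} (2006), 123--140.

\bibitem[MT]{mt} T. S. Motzkin and O. Taussky, \emph{Pairs of matrices with property L. II}, Trans. Amer. Math. Soc. \textbf{80} (1955), 387--401.

\bibitem[Pan]{panyushev} D. I. Panyushev, \emph{Two results on centralisers of nilpotent elements}, J. Pure Appl. Algebra \textbf{212} (2008), 774--779.

\bibitem[Pre]{premet} A. Premet, \emph{Nilpotent commuting varieties of reductive Lie algebras}, Invent. Math. \textbf{154} (2003), 653--683.

\bibitem[S\v S]{ss} B. A. Sethuraman and K. \v Sivic, \emph{Jet schemes of the commuting matrix pairs scheme}, arXiv:0902.3467.

\bibitem[SFB]{sfb} A. Suslin, E. M. Friedlander and C. P. Bendel, \emph{Infinitesimal $1$-parameter subgroups and cohomology} and \emph{Support varieties for infinitesimal group schemes}, J. Amer. Math. Soc. \textbf{10} (1997), 693--728 and 729--759.

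\bibitem[Wad]{wadsworth} A. R. Wadsworth, \emph{The algebra generated by two commuting matrices}, Linear and Multilinear Algebra \textbf{27} (1990), 159--162.

\end{thebibliography}

\end{document}
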